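\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Lb}{\bar{\mathcal{L}}}
\newcommand{\En}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{D}[thm]{Definition}

\title[A Manin--Dem'janenko theorem with exponent three]
{A Manin--Dem'janenko theorem with exponent three in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ci$ be a curve of genus at least $2$ and degree $d$ in a power $E^N$ of an elliptic curve, and let $t$ be the least dimension of a translate containing it. Viada bounded the N\'eron--Tate height of the points of $\Ci$ lying in algebraic subgroups of dimension $r<t$. For curves of height $O(d)$ her bound grows like $d^{t/(t-r)}$, which can be as large as $d^N$. We prove a bound with exponent $2+1/(t-r)\le 3$, and we show that no exponent below $1+1/(t-r)$ is possible. We also give bounds with small explicit constants, which have the optimal order when $r=1$ or when the height of $\Ci$ is at least $d^2$, and a bound valid in every abelian variety. Finally, we show that the range of $r$ cannot be enlarged.
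\end{abstract}
\maketitle

\section{Introduction}

All varieties and points in this paper are defined over $\overline\Q$, curves are irreducible, and $E$ is an elliptic curve. A \emph{translate} in an abelian variety $A$ is a coset of an abelian subvariety. It is a \emph{torsion variety} if it contains a torsion point.

\begin{D}
The rank of a point of $A$ is the least dimension of a torsion variety through it. For a curve $\Ci\subset A$, let $t_\Ci$ and $r_\Ci$ be the dimensions of the smallest translate and of the smallest torsion variety containing $\Ci$. The curve is transverse if $t_\Ci=\dim A$ and weak-transverse if $r_\Ci=\dim A$.
\end{D}

The method of Manin and Dem'janenko \cite[Chapter 5]{Serre} bounds the height of the rational points of a curve that has many independent maps to an abelian variety of small Mordell--Weil rank. Following the work of Bombieri, Masser and Zannier \cite{BMZ} on tori, Viada \cite{V03} proved the stronger statement that the points of rank $<N$ on a transverse curve in $E^N$ have bounded height. Checcoli, Veneziano and Viada \cite{CVV1,CVV2} found explicit bounds for points of rank one when $E$ has no complex multiplication. Viada \cite[Theorem 1.3]{V} then treated every $E$, every curve of genus at least $2$, and every rank $r<\max(r_\Ci-t_\Ci,t_\Ci)$. As she observes, there are no points of rank $<r_\Ci-t_\Ci$, so the content of her theorem lies in the range $r<t_\Ci$.

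We keep the normalisations of \cite{V}. The degree $\deg\Ci$, the N\'eron--Tate height $\hat h$ and the canonical height $h(\Ci)$ refer to the line bundle $\Oo(3[O])^{\boxtimes N}$, and $h_W$ is the Weil height. We put
\[
t=t_\Ci,\qquad d=\deg\Ci,\qquad \mu=\max\Big(1,\frac{h(\Ci)}{d}\Big),\qquad \kappa=\frac{h_W(j(E))}{8}+4.
\]
We write $\Delta$ for the discriminant of $\mathrm{End}(E)$, with $\Delta=1$ if $\mathrm{End}(E)=\Z$. The bounds in \cite{V} use a projective height $h_2(\Ci)$, and $h_2(\Ci)+d$ is comparable with $\mu d$. So Viada's theorem is an explicit form of
\begin{equation}\label{old}
\hat h(P)\ll_{E,N}\mu\, d^{\frac{t}{t-r}}.
\end{equation}
For transverse curves and $r=N-1$ this reads $\mu d^N$. Veneziano and Viada \cite{VV} later lowered the constants in this case, keeping the order $\mu d^N$. We are not aware of any earlier improvement of the exponents.

Our main theorem shows that the exponent of the degree need not grow with the dimension.

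\begin{thm}\label{main}
Let $\Ci\subset E^N$ be a curve of genus at least $2$, let $1\le r<t$, and let $P\in\Ci$ have rank at most $r$.
\begin{enumerate}
\item[(a)] If $r\ge2$, then
\[
\hat h(P)\le c(E,t)\,\mu^{\frac{t-2}{t-r}}\,d^{\,2+\frac1{t-r}},
\]
where $c(E,t)$ is effectively computable.
\item[(b)] For every $r$,
\[
\hat h(P)\le\max\Big\{\frac{2t}{t-r}\,|\Delta|^{\frac{t}{2(t-r)}}\,h(\Ci)\,d^{\frac r{t-r}},\ \kappa d\Big\}.
\]
\end{enumerate}
In particular, all points of rank $<t$ satisfy $\hat h(P)\ll_{E,t}\mu^{\max(1,t-2)}d^3$.
\end{thm}

For transverse curves with $N\ge3$ and $r=N-1$, part (a) gains a factor $(d/\mu)^{N-3}$ over \cite{V,VV}. Part (b) implies \eqref{old}. In it, the factor $2t/(t-r)$ takes the place of the constant $(2^{8t^2}3^{2t^2}t^{9t^2})^{1/(t-r)}$ of \cite{V}, and the term not involving the height of $\Ci$ is linear in $d$. If $E$ and $\Ci$ are defined over a number field $k$ and $E(k)$ generates an $\mathrm{End}(E)$-module of rank at most $r$, the bounds apply to all of $\Ci(k)$.

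For curves with enough symmetry we get an explicit bound of order $\mu d^2$ in every dimension.

\begin{thm}\label{sym}
Let $N\ge2$ and let $\Ci\subset E^N$ be a transverse curve which, for each $i<N$, is stable under the change of sign of the $i$-th coordinate. Then every $P\in\Ci$ of rank $<N$ satisfies
\[
\hat h(P)\le d\,\max\{27\,h(\Ci),\ 2N\kappa\}.
\]
\end{thm}

For instance, take the curves $p(x_1)=y_2$ in $E^2$, where $p$ has degree $n\ge1$ and $m$ non-zero coefficients. With the estimates of \cite[\S6.3]{V}, the constant $C(E)$ defined there, and \eqref{compare} below, we obtain $\hat h(P)\le972(2n+3)^2(h_W(p)+\log m+3C(E))$. The leading constant in \cite[Corollary 1.5]{V} is $2\cdot10^{14}|D_K|^5$, where $D_K$ is the discriminant of $\mathrm{End}(E)\otimes\Q$.

At the price of larger constants and a logarithm, the discriminant can be removed from Theorem \ref{main}(b), and $E^N$ can be replaced by any abelian variety.

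\begin{thm}\label{abelian}
Let $\Ci$ be a transverse curve in an abelian variety $A$ of dimension $g\ge2$, with degrees and heights taken with respect to a symmetric ample line bundle $L$. Every $P\in\Ci$ of rank at most $r<g$ satisfies
\[
\hat h(P)\le 10g^3\,h(\Ci)\,(8g^3d)^{\frac r{g-r}}+c(g)\,d\,(b+\log d),
\]
where $b\ge1$ depends only on $(A,L)$. In the setting of Theorem \ref{main}, the same bound holds with $g=t$ and $b=\kappa$.
\end{thm}

The last result measures how far these bounds are from the truth.

\begin{thm}\label{optimal}
Let $E$ be any elliptic curve.
\begin{enumerate}
\item[(a)] Let $1\le r<N$ and $d_0,\mu_0\ge1$. There are a transverse curve $\Ci\subset E^N$ and a point $P\in\Ci$ of rank at most $r$ with
\[
\deg\Ci\ll d_0,\qquad h(\Ci)\ll \mu_0d_0,\qquad
\hat h(P)\gg\mu_0d_0\big(d_0\min(d_0,\mu_0)^{r-1}\big)^{\frac1{N-r}},
\]
where the constants depend only on $E$ and $N$.
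\item[(b)] Let $2\le t\le N$. There is a sequence of weak-transverse curves in $E^N$, with $t_\Ci=t$ and with bounded degree and height, which carry points of rank $\max(N-t,t)$ and of unbounded height.
\end{enumerate}
\end{thm}

Thus, as a function of $d$ and $\mu$, Theorem \ref{main} is optimal up to a constant when $r=1$, and for every $r$ when $\mu\ge d$. In the remaining cases it is optimal up to a factor at most $d$. We have not been able to close this gap. For bounded $\mu$ and $r=N-1$, the true exponent of $d$ lies between $2$ and $3$.

On a fixed weak-transverse curve the points of rank at most $N-2$ have bounded height \cite{V08}. Part (b) shows that, beyond the range of \cite{V}, such a bound cannot depend only on $E$, $N$, $\deg\Ci$ and $h(\Ci)$. An effective bound depending also on the field of definition would give the effective Mordell--Lang conjecture for curves in $E^N$, which we do not prove.

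The proof of Theorem \ref{main}(b), in Section \ref{fibres}, follows the auxiliary translate method of \cite{CVV1,CVV2,V,VV}, but intersects directly on the curve. Part (a) needs two further steps. In Section \ref{auxiliary} we apply the Hodge index theorem to the greatest common divisor of several fibres through $P$. This gives a bound of order $\mu d^2$ unless the form $u\mapsto\deg(u|_\Ci)$ on $\mathrm{Hom}(E^N,E)$ is very skew. In Section \ref{minima} we prove an inequality of Bogomolov type which shows that a very skew curve has large height. The two steps are combined in Section \ref{proof}. Sections \ref{secab} and \ref{secopt} contain the proofs of Theorems \ref{abelian} and \ref{optimal}.

\section{Preliminaries}

\subsection{Arithmetic intersections}
We work over a totally imaginary number field $k$ over which all the data are defined. For a place $w$ we put $n_w=[k_w:\Q_w]/[k:\Q]$. We use integrable adelic line bundles \cite{Zhang}, written additively and with real coefficients, and we divide intersection numbers by $[k:\Q]$. A real number $c$ also denotes the trivial bundle with constant metrics and height $c$.

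The word nef is used as in \cite{YZ}, and extended to limits in finite-dimensional spaces of classes. Nef bundles have non-negative heights and intersection numbers. We write $\bar A\le\bar B$ if $\bar B-\bar A$ is nef.

An adelic divisor $\bar D=(D,(g_w)_w)$ is \emph{effective} if $D\ge0$ and all its Green functions $g_w$ are non-negative. On a curve we have, by \cite{CT},
\begin{equation}\label{mahler}
\bar A\cdot\bar D=h_{\bar A}(D)+\sum_wn_w\int g_w\,c_1(\bar A)_w .
\end{equation}
Here $h_{\bar A}(D)$ is the sum, with multiplicities, of the heights of the points of $D$. If $\bar A$ is nef, then $c_1(\bar A)_w$ is a positive measure of mass $\deg A$.

\begin{thm}[Hodge index theorem, {\cite[Theorem 1.3]{YZ}}]\label{hodge}
On a smooth projective curve, $\bar M^2\le0$ whenever $\deg M=0$. On a smooth projective surface, $\bar M^2\cdot\bar A\le0$ whenever $\bar A$ is nef, $A$ is ample and $M\cdot A=0$.
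\end{thm}

The case of real coefficients follows by continuity. On a curve, $\|\bar M\|=(-\bar M^2)^{1/2}$ is therefore a Euclidean seminorm on the classes of degree zero.

Zhang's inequality \cite[Theorem 1.10]{Zhang} states that the essential minimum $e$ of a nef bundle $\bar A$ of positive degree on a curve satisfies $e\le\bar A^2/\deg A\le2e$. With the bound $|h_2-\hat h|\le NC(E)$ for points \cite[Proposition 2.1]{V}, it gives
\begin{equation}\label{compare}
h(\Ci)\le2h_2(\Ci)+2NC(E)d,\qquad h_2(\Ci)\le2h(\Ci)+2NC(E)d.
\end{equation}

\subsection{The canonical metric}
Let $\bar L=(3[O],(3\lambda_w)_w)$, where the $\lambda_w$ are the N\'eron functions of $E$ as in \cite[Chapter VI]{Sil}. It is nef, its height is $\hat h$, and $\bar L^2=0$. If $T_Q$ is the translation by $Q$, the parallelogram law gives
\begin{equation}\label{square}
T_Q^*\bar L+T_{-Q}^*\bar L=2\bar L+2\hat h(Q).
\end{equation}
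Both terms on the left are nef. By symmetry, $T_Q^*\bar L\cdot\bar L=3\hat h(Q)$. Formula \eqref{square} holds as well for any symmetric bundle on an abelian variety, with its canonical metric.

Put $\kappa_w=\frac18\log^+|j|_w$ for finite $w$ and $\kappa_w=\frac18\log^+|j|_w+4$ for infinite $w$. Then $\sum n_w\kappa_w=\kappa$, and
\begin{equation}\label{green}
g_w:=3\lambda_w+\kappa_w\ge0.
\end{equation}
At finite places this follows from \cite[VI.4.1, VI.4.2]{Sil}, since the second Bernoulli polynomial is at least $-1/12$. At infinite places, choose the parameter $q$ with $|q|\le e^{-\pi\sqrt3}$. Then \cite[VI.3.4]{Sil} gives
\[
-\lambda_w\le\tfrac1{24}\log|q|^{-1}+\log2+\sum_{n\ge1}\big(|q|^n+|q|^{n-1/2}\big)\le\tfrac1{24}\log|q|^{-1}+0.77,
\]
and $|q|^{-1}\le|j|+2079$ by \cite[Lemma 1]{BiMZ}.

\subsection{Forms attached to a curve}\label{forms}
Let $\Oo=\mathrm{End}(E)$ and $\F=\Oo\otimes\R$, which is $\R$ or $\C$. Then $\mathrm{Hom}(E^N,E)=\Oo^N$ is a lattice in $V=\F^N$. We write $e_1,\dots,e_N$ for the standard basis and $|\cdot|$ for the standard norm. A \emph{form} is a quadratic form if $\F=\R$ and a Hermitian form if $\F=\C$.

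By the theorem of the cube and the relation $a^*\bar L=|a|^2\bar L$ for $a\in\Oo$, the map $u\mapsto u^*\bar L$ extends to a form $v\mapsto\bar L_v$ on $V$ whose values are nef classes on $E^N$. Put $\Lb=\sum_i\bar L_{e_i}$. We pull these classes back to the normalisation $X$ of $\Ci$, and we lift $P$ to $X$. Define
\[
G(v)=\deg L_v,\quad H(v)=h_{\bar L_v}(P),\quad B(v)=\Lb\cdot\bar L_v,\quad \Omega(u,v)=\bar L_u\cdot\bar L_v .
\]
The forms $G$, $H$ and $B$ are positive semidefinite, with traces $d$, $\hat h(P)$ and $\Lb^2=h(\Ci)$. If $P$ has rank at most $r$, then $N-r$ independent elements of $\Oo^N$ vanish at $P$, so $H$ has rank at most $r$. By the projection formula and continuity, $\Omega(v,v)=0$.

Let $A_0$ be the abelian subvariety generated by $\Ci-\Ci$, which has dimension $t$. For $u\in\Oo^N$ we have $G(u)=3\deg(u|_X)$, and this is zero exactly when $u$ vanishes on $A_0$. So $G$ has rank $t$. After permuting the coordinates we may assume that $G$ is positive definite on
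\[
U=\F e_1+\dots+\F e_t .
\]
The projection of $A_0$ to the first $t$ coordinates is then an isogeny. We write $\Oo^t=U\cap\Oo^N$, and note that $G(u)\ge3$ for $0\ne u\in\Oo^t$.

\begin{lem}\label{triangle}
For $u,v\in U$ we have $\Omega(u,v)\le\frac{2h(\Ci)}d\big(G(u)|v|^2+G(v)|u|^2\big)$.
\end{lem}

\begin{proof}
We may assume $G(u)=G(v)=1$. Then
\[
\|\bar L_u-\Lb/d\|^2=2B(u)/d-h(\Ci)/d^2\le2h(\Ci)|u|^2/d,
\]
and likewise for $v$. Now use $2\Omega(u,v)=\|\bar L_u-\bar L_v\|^2\le2\|\bar L_u-\Lb/d\|^2+2\|\bar L_v-\Lb/d\|^2$.
\end{proof}

\section{Estimates for the height of a fibre}\label{fibres}

For $0\ne u\in\Oo^t$, let $\bar D_u$ be the pull-back of $(3[O],(g_w)_w)$ by the map $X\to E$, $x\mapsto u(x-P)$. We write $g_{u,w}$ for its Green functions.

\begin{lem}\label{fibre}
The divisor $\bar D_u$ is effective and nef, it has degree $G(u)$, and $D_u\ge3[P]$. Moreover
\[
\bar D_u\le2\bar L_u+2H(u)+\kappa,\qquad \sum_wn_w\int g_{u,w}\,c_1(\bar L_u)_w=\kappa\, G(u).
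\]
\end{lem}

\begin{proof}
The class of $\bar D_u$ is $u^*T_{-u(P)}^*\bar L+\kappa$. So everything except the last identity follows from \eqref{square} and \eqref{green}. By the projection formula $\bar D_u\cdot\bar L_u=G(u)(H(u)+\kappa)$, while $h_{\bar L_u}(D_u)=G(u)H(u)$. We conclude by \eqref{mahler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Put $h=\hat h(P)$, $\eta=h(\Ci)$ and $\ell=t-r$. We may assume $h>\kappa d$ and $h>\eta$. For $0\neq u\in\Oo^t$, Lemma \ref{fibre} and \eqref{mahler} give
\[
3h\le\Lb\cdot\bar D_u\le2B(u)+2dH(u)+\kappa d .
\]
Hence the form $F=B+dH$ on $U$ is at least $h$ on $\Oo^t\setminus\{0\}$.

By Minkowski's first theorem, the Hermite constant in dimension $n\ge2$ is at most $\frac4\pi\Gamma(1+\frac n2)^{2/n}\le\frac23n$. We use this with $n=t$ if $\F=\R$. If $\F=\C$ we use it with $n=2t$, and $\Oo$ has covolume $|\Delta|^{1/2}/2$. In both cases
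\[
h^t\le(2t/3)^t\,|\Delta|^{t/2}\det F .
\]
Choose an orthonormal basis of $U$ with $\ell$ vectors in the kernel of $H$. Hadamard's inequality and the inequality of the means give
\[
\det F\le\Big(\frac\eta\ell\Big)^\ell\Big(\frac{\eta+dh}r\Big)^r\le\Big(\frac\eta\ell\Big)^\ell\Big(\frac{4dh}{3r}\Big)^r,
\]
since $d\ge3$. Therefore $h^\ell\le(2t\eta/3\ell)^\ell\,|\Delta|^{t/2}(td/r)^r$. As $(t/r)^{r/\ell}=(1+\ell/r)^{r/\ell}<3$, the bound follows.
\end{proof}

\section{The auxiliary divisor}\label{auxiliary}

The argument above loses a power of $d$ in approximating the kernel of $H$ by an integral vector. We now use a real vector of the kernel. The result is a quantitative form of the quasi-equivalence of heights on $X$. Compare \cite{Hab} for plane curves, and \cite{GP} for another explicit use of the Hodge index theorem towards Mordell's conjecture.

\begin{propo}\label{gcd}
Let $u_1,\dots,u_t\in\Oo^t$ be a basis of $U$, let $\epsilon>0$, and let $m_i\ge\max\{G(u_i),\epsilon|u_i|^2\}$. Suppose that $u=\sum a_iu_i\in U$ satisfies
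\[
H(u)=0,\qquad G(u)=1,\qquad\epsilon|u|^2\le1 .
\]
Put $\Sigma=m_1+\dots+m_t$ and $\alpha=(\sum_i|a_i|\sqrt{m_i})^2$. Then
\[
\hat h(P)\le\max\Big\{27\,h(\Ci)\,\frac{m_1\Sigma}{\epsilon},\ 2\alpha\kappa d\Big\}.
\]
\end{propo}

\begin{proof}
Put $\delta=h(\Ci)/(d\epsilon)$. Among the nef classes $\Lb/d$ and $\bar L_{u_i}/m_i$, let $\bar A$ be one with the largest height $T$ at $P$, and let $a=\deg A\le1$. Then $\hat h(P)\le dT$ and $H(u_i)\le m_iT$. Lemma \ref{triangle} and the bound $B(u)\le h(\Ci)|u|^2$ give
\begin{equation}\label{small}
\Omega(u_i,u_j)\le4\delta m_im_j,\qquad\bar A\cdot\bar L_u\le4\delta .
\end{equation}
Note that $m_i\ge3$ and $\alpha\ge G(u)=1$. We may assume $T>16\delta$ and $T>2\alpha\kappa$, since otherwise the claim is clear.

\smallskip
\emph{The divisor.} Write $\bar D_i=\bar D_{u_i}$ and define
\[
\bar Z=\min_i\bar D_i,\qquad\bar D=\sum_i\bar D_i,\qquad\bar N=\bar D-\bar Z=\max_i\sum_{j\ne i}\bar D_j .
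\]
Minima and maxima are taken both on multiplicities and on Green functions. The divisor $\bar Z$ is effective, and $z=\deg Z$ satisfies $3\le z\le m_1$. If $x$ lies in the support of $Z$, then $x-P\in A_0$ is killed by all the $u_i$, so it is torsion. Hence $h_{\bar A}(Z)=zT$ and $h_{\bar L_u}(Z)=0$.

The divisor $\bar N$ is nef, and in particular $\bar Z$ is integrable. This is an instance of the principle, familiar from Zariski decompositions \cite{Mor}, that a maximum of nef divisors is nef. Here is a direct proof. By Tate's construction there are constants $c_w$, independent of $i$ and with $\sum n_wc_w=\kappa$, such that $g_{u_i,w}-c_w$ is the uniform limit of functions $4^{-n}\log\max_f|f|_w$, where for each $n$ the function $f$ runs over a finite subset of $k(X)$. Such a description is preserved by sums and maxima. So it holds for the Green functions of $\bar N$, with constants $(t-1)c_w$. Finally, $\log\max_f|f|_w$ defines a pull-back of $\Oo(1)$ with its Weil metric, which is nef.

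\smallskip
\emph{Two estimates.} As $\bar D_1-\bar Z$ is effective, $(\bar D_1-\bar Z)\cdot(\bar D-\bar Z)\ge0$. Also $\bar Z\cdot\bar D_1\ge0$ and $\bar Z\cdot\bar D\ge0$. Thus $-\bar Z^2\le\bar D_1\cdot\bar D$. By Lemma \ref{fibre} and \eqref{small},
\begin{align*}
\bar D_1\cdot\bar D_j&\le4\Omega(u_1,u_j)+2m_1(2H(u_j)+\kappa)+2m_j(2H(u_1)+\kappa)\\
&\le m_1m_j\big(16\delta+8T+\tfrac43\kappa\big)\le\tfrac{29}3m_1m_jT .
\end{align*}
Therefore
\begin{equation}\label{self}
-\bar Z^2\le\tfrac{29}3\,m_1\Sigma\,T .
\end{equation}

Next, $R(v)=\sum_wn_w\int\min_ig_{u_i,w}\;c_1(\bar L_v)_w$ is a positive semidefinite form in $v$, and $R(u_i)\le\kappa m_i$ by Lemma \ref{fibre}. The triangle inequality for $\sqrt R$ gives
\begin{equation}\label{cross}
\bar Z\cdot\bar L_u=R(u)\le\alpha\kappa\le T/2 .
\end{equation}

\smallskip
\emph{Conclusion.} The classes $\bar M=\bar A-a\bar L_u$ and $\bar Y=\bar Z-z\bar L_u$ have degree zero. Recall that $\bar L_u^2=0$. From \eqref{small}, \eqref{self} and \eqref{cross} we get
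\begin{gather*}
\|\bar M\|^2\le8\delta,\qquad\|\bar Y\|^2\le\tfrac{29}3m_1\Sigma T+zT\le10\,m_1\Sigma T,\\
\bar M\cdot\bar Y=\bar A\cdot\bar Z-z\,\bar A\cdot\bar L_u-a\,\bar L_u\cdot\bar Z\ge zT-4z\delta-T/2\ge\tfrac74T .
\end{gather*}
The Cauchy--Schwarz inequality yields $\frac{49}{16}T^2\le80\,\delta m_1\Sigma T$. So $T\le27\,\delta m_1\Sigma$.
\end{proof}

\section{Estimates for the successive minima}\label{minima}

We need a lower bound for $\Omega$ on an $\F$-subspace of $V$ which need not be rational, with no information on the other directions. Bounds for the essential minimum such as \cite{Gal} do not cover this situation. We use the archimedean places instead. The idea of bounding a height from below by an archimedean energy is explained in \cite[\S3.4]{CL}, and the Hodge index theorem on the square of a curve is used for Bogomolov type bounds in \cite{LSW}. In this section and the next, implied constants are effective and depend only on $E$ and $t$, unless stated otherwise.

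\subsection{Curvature forms}
For each infinite place $w$, choose the embedding $k\to\C$ for which $\Oo$ acts on the tangent space of $E$ through $\Oo\subset\F\subset\C$. Normalise the invariant differential $\omega$ by $c_1(\bar L)=\frac i2\omega\wedge\bar\omega$. The map $u\mapsto u^*\omega$ extends $\F$-linearly to a map $v\mapsto\omega_v$ from $V$ to the holomorphic forms on the Riemann surface $X_w$. Put $\sigma_{u,v}=\frac i2\omega_u\wedge\bar\omega_v$, so that $c_1(\bar L_v)=\sigma_{v,v}$.

The integral $\int\sigma_{u,v}$ is the scalar product of $u$ and $v$ for $G$. If $\F=\C$ this follows by polarisation. If $\F=\R$ we must also check that the integral is real. For integral $u,v$ that are non-constant on $X$, the trace $v_*u^*\omega$ is the pull-back of $\omega$ by $y\mapsto\sum_{v(x)=y}u(x)$. It is an integer multiple of $\omega$, as required.

\begin{lem}\label{iso}
Let $u,v\in U$ be orthonormal for $G$ and let $\tau>0$. For $w\mid\infty$, let $\psi_w$ be a smooth real function on $X_w$ with $|\psi_w|\le1$ and $\int i\partial\psi_w\wedge\bar\partial\psi_w\le1/\tau$. Then
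\[
\sum_{w\mid\infty}n_w\Big|\int\psi_w\,\sigma_{u,v}\Big|\ll\Big(\frac{\Omega(u,v)}\tau\Big)^{1/4}.
\]
\end{lem}

\begin{proof}
The map $X\times X\to E^{2N}$ gives nef classes $\bar L_{(a,b)}$ on $X\times X$ for $(a,b)\in V\oplus V$. Put
\begin{gather*}
\bar S_a=\tfrac12(\bar L_{(a,a)}+\bar L_{(a,-a)})=\mathrm{pr}_1^*\bar L_a+\mathrm{pr}_2^*\bar L_a,\\
\bar M=\tfrac12(\bar L_{(u,u)}-\bar L_{(u,-u)}),\qquad\bar A=\bar S_v+\bar L_{(v,v)} .
\end{gather*}
Then $\bar A$ is nef, $A$ is ample, and $\bar A\le3\bar S_v$. Since $2(\bar M^2+\bar S_u^2)=\bar L_{(u,u)}^2+\bar L_{(u,-u)}^2$, we have
\[
-\bar M^2\cdot\bar A\le\bar S_u^2\cdot\bar A\le3\,\bar S_u^2\cdot\bar S_v=12\,\Omega(u,v).
\]
The curvature of $\bar M$ is $\frac i2\big(\omega_u(x)\wedge\bar\omega_u(y)+\omega_u(y)\wedge\bar\omega_u(x)\big)$. Hence
\[
c_1(\bar M)\wedge c_1(\bar A)=-\sigma_{u,v}(x)\wedge\sigma_{v,u}(y)-\sigma_{v,u}(x)\wedge\sigma_{u,v}(y).
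\]
In particular $M\cdot A=-2|\int\sigma_{u,v}|^2=0$.

Let $\bar\Phi$ be the zero divisor, with Green functions $\varphi_w(x,y)=\psi_w(x)\psi_w(y)$ at the infinite places and $0$ at the others. Then
\[
\bar\Phi\cdot\bar M\cdot\bar A=-2\sum_{w\mid\infty}n_w\Big|\int\psi_w\,\sigma_{u,v}\Big|^2 .
\]
As $c_1(\bar A)\le3(\sigma_{v,v}(x)+\sigma_{v,v}(y))$, we also have
\[
-\bar\Phi^2\cdot\bar A=\frac1\pi\sum_{w\mid\infty}n_w\int i\partial\varphi_w\wedge\bar\partial\varphi_w\wedge c_1(\bar A)\le\frac6{\pi\tau}.
\]
Theorem \ref{hodge} gives $(\bar\Phi\cdot\bar M\cdot\bar A)^2\le(\bar\Phi^2\cdot\bar A)(\bar M^2\cdot\bar A)\ll\Omega(u,v)/\tau$. The lemma follows because $\sum_{w\mid\infty}n_w=1$.
\end{proof}

\subsection{An inequality of Bogomolov type}

\begin{propo}\label{bogo}
Let $u_1,\dots,u_n\in\Oo^t$ be a basis of a subspace $W\subset U$, and let $G'\ge G$ be a form on $W$. Put $m_i=G'(u_i)$. Assume that $m_1\le\dots\le m_n$ and that, for some $c_0>0$ and all $a_i\in\F$,
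\begin{equation}\label{reduced}
G'\Big(\sum a_iu_i\Big)\ge c_0\sum|a_i|^2m_i .
\end{equation}
Let $s\ge1$, and let $z_1,\dots,z_s\in W$ be orthonormal for both $G$ and $G'$. Let $0<\delta_2\le\dots\le\delta_s$ be such that $\Omega(u,v)\le\delta_j$ whenever $u,v$ lie in the span of $z_1,\dots,z_j$ and $G(u)=G(v)=1$. Then
\[
m_1\cdots m_n\;\delta_2\cdots\delta_s\gg m_1^{n-s},
\]
with a constant depending also on $c_0$.
\end{propo}

We shall smooth a measure on $X$ by Gaussians and follow its entropy as the widths grow. At small scales the measure is concentrated on a curve, and at large scales it fills $E^n$. Lemma \ref{iso} will show that, beyond the variance $\delta_j$, smoothing in the first $j$ directions adds only bounded entropy.

\begin{proof}
Complete $z_1,\dots,z_s$ to a $G'$-orthonormal basis $z_1,\dots,z_n$ of $W$. For $w\mid\infty$, consider $\phi=(u_1,\dots,u_n):X_w\to E_w^n=\C^n/\Lambda_w$. We choose the linear coordinates on $\C^n$, again called $z_j$, for which $\phi^*dz_j=\omega_{z_j}$.

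Let $\sigma_{jl}$ be the push-forward of $\sigma_{z_j,z_l}$ to this torus. Then $\sigma_{11}$ is a probability measure. Since $G\le G'$, every $\sigma_{jl}$ has total variation at most $1$, and the area measure $\nu=\sum_j\sigma_{jj}$ has mass at most $n$. For $\boldsymbol\tau=(\tau_1,\dots,\tau_n)$ with $\tau_j>0$, put
\[
\gamma(z)=\prod_{j=1}^n\frac{e^{-|z_j|^2/\tau_j}}{\pi\tau_j},\qquad f_w=\sigma_{11}*\gamma,\qquad
\En(\boldsymbol\tau)=-\sum_{w\mid\infty}n_w\int_{\C^n/\Lambda_w}f_w\log f_w .
\]
The integrals are taken for the Lebesgue measure. When all $\tau_j$ equal $\tau$ we write $\gamma_\tau$ and $\En[\tau]$. Set $\theta_j=\min(\delta_j,1/m_1)$ for $2\le j\le s$, and $\theta_{s+1}=1/m_1$.

\smallskip
\emph{Step 1: the large scale.} The volume of the torus is $3^n$ divided by the determinant of the Gram matrix of the $u_i$ for $G'$. So it is at least $1/(m_1\cdots m_n)$. By \eqref{reduced} the eigenvalues of that matrix are $\gg m_1$. Since the $E_w$ belong to a finite set, $\Lambda_w$ has a fundamental domain on which $|y'|^2\ll1/m_1$. For $\tau=1/m_1$ and $y'$ in this domain we have $\gamma_\tau(y)\ll\gamma_{2\tau}(y+y')$. Summing over $\Lambda_w$ and averaging over $y'$ gives $f_w\ll m_1\cdots m_n$. Hence
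\begin{equation}\label{step1}
\En[\theta_{s+1}]\ge-\log(m_1\cdots m_n)-O(1).
\end{equation}

\smallskip
\emph{Step 2: the small scale.} By Lelong's inequality, a closed analytic curve in $\C^n$ has area at least $\pi\tau$ in the ball of radius $\sqrt\tau$ about any of its points. Apply this to the inverse image of $\phi(X_w)$ in $\C^n$. For $x\in\phi(X_w)$ and $y\in\C^n$ we get
\[
(\nu*\gamma_\tau)(x+y)\gg\tau^{1-n}e^{-2|y|^2/\tau}.
\]
Jensen's inequality gives $-\int f_w\log f_w\le\log n-\int f_w\log(\nu*\gamma_\tau)$. The last integral is the mean of $\log(\nu*\gamma_\tau)(x+y)$, where $x$ has law $\sigma_{11}$ and $y$ has law $\gamma_\tau$. So, for every $\tau>0$,
\begin{equation}\label{step2}
\En[\tau]\le(n-1)\log\tau+O(1).
\end{equation}

\smallskip
\emph{Step 3: the growth of the entropy.} Write $\partial_j=\partial/\partial z_j$. The heat equation $\partial f_w/\partial\tau_j=\partial_j\bar\partial_jf_w$ gives de Bruijn's identity
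\[
\frac{\partial\En}{\partial\tau_j}=\sum_{w\mid\infty}n_w\int\frac{|\partial_jf_w|^2}{f_w}.
\]
We have $\partial_j\gamma=-\bar z_j\gamma/\tau_j$. So Jensen's inequality gives, for $p\ge1$,
\[
\int\Big|\frac{\partial_jf_w}{f_w}\Big|^pf_w\le\int_{\C^n}\Big|\frac{z_j}{\tau_j}\Big|^p\gamma=\Gamma(1+p/2)\,\tau_j^{-p/2}.
\]
We use this for $p=2$, and then for $p=3$ together with the Cauchy--Schwarz inequality. This yields
\begin{equation}\label{fisher}
\tau_j\frac{\partial\En}{\partial\tau_j}\le1,\qquad
\tau_j\frac{\partial\En}{\partial\tau_j}\ll\Big(\sqrt{\tau_j}\sum_{w\mid\infty}n_w\|\partial_jf_w\|_{L^1}\Big)^{1/2}.
\end{equation}

We claim that, for $2\le q\le s$,
\begin{equation}\label{step3}
\En[\theta_{q+1}]\le\En[\theta_q]+(n-q)\log(\theta_{q+1}/\theta_q)+O(1).
\end{equation}
We may assume $\theta_q<\theta_{q+1}$, and then $\theta_q=\delta_q$. First raise $\tau_{q+1},\dots,\tau_n$ from $\theta_q$ to $\theta_{q+1}$. By the first inequality in \eqref{fisher}, $\En$ grows by at most $(n-q)\log(\theta_{q+1}/\theta_q)$.

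Then raise $\tau_1=\dots=\tau_q=\tau$ from $\theta_q$ to $\theta_{q+1}$. Fix $j\le q$. Stokes' theorem on $X_w$, applied to the product of $d\bar z_j$ with a periodised translate of $\gamma$, gives $\sum_l\sigma_{lj}*\partial_l\gamma=0$. Therefore
\begin{equation}\label{stokes}
\sqrt\tau\,\partial_jf_w=(\sigma_{11}-\sigma_{jj})*\sqrt\tau\,\partial_j\gamma-\sum_{l\ne j}\sigma_{lj}*\sqrt\tau\,\partial_l\gamma .
\end{equation}
The terms with $l>q$ have $L^1$ norm at most $(\tau/\theta_{q+1})^{1/2}$.

Every other non-zero term has the shape $\sigma*\sqrt\tau\,\partial_l\gamma$ with $l\le q$. Here $\sigma$ comes from $\sigma_{u,v}$ or $2\,\mathrm{Re}\,\sigma_{u,v}$, for a $G$-orthonormal pair $u,v$ in the span of $z_1,\dots,z_q$. For the first term, this pair is $(z_1\pm z_j)/\sqrt2$. By duality, the $L^1$ norm of such a term equals $\int\psi_w\sigma$, where
\[
\psi_w(x)=\sqrt\tau\int_{\C^n}\chi_w(x+y)\,\partial_l\gamma(y)\,dy
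\]
for a function $\chi_w$ on the torus with $|\chi_w|\le1$. We have $|\psi_w|\le1$. As all $\tau_i$ are at least $\tau$, we also have $|\nabla\psi_w|^2\ll1/\tau$. Since $\nu$ has mass at most $n$, the real and imaginary parts of $\psi_w\circ\phi$ have Dirichlet integral $\ll1/\tau$. By Lemma \ref{iso}, the weighted sum over $w$ of these $L^1$ norms is $\ll(\theta_q/\tau)^{1/4}$.

Now \eqref{stokes} and the second inequality in \eqref{fisher} give
\[
\tau\frac{d\En}{d\tau}\ll(\theta_q/\tau)^{1/8}+(\tau/\theta_{q+1})^{1/4}.
\]
The integral of the right-hand side against $d\tau/\tau$ over $[\theta_q,\theta_{q+1}]$ is at most $12$. This proves \eqref{step3}.

\smallskip
Finally we add the inequalities \eqref{step3}, and use \eqref{step1} and \eqref{step2} with $\tau=\theta_2$:
\[
-\log(m_1\cdots m_n)\le\sum_{q=2}^s\log\theta_q+(n-s)\log\theta_{s+1}+O(1).
\]
As $\theta_q\le\delta_q$ and $\theta_{s+1}=1/m_1$, the proposition follows.
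\end{proof}

\section{The proof of the main theorem}\label{proof}

\subsection{The proof of Theorem \ref{main}(a)}
Let $\lambda_1\ge\dots\ge\lambda_t>0$ be the eigenvalues of $G$ on $U$, with orthonormal eigenvectors $v_1,\dots,v_t$. Then $\lambda_1\le d$. Let $U_j$ be the span of $v_1,\dots,v_j$. Put $\epsilon=\lambda_{r+1}$ and $\ell=t-r$. Let $G'$ be the form with the same eigenvectors and with eigenvalues $\max(\lambda_j,\epsilon)$. Thus $G'\ge G$, $G'\ge\epsilon|\cdot|^2$, and $G'=G$ on $U_{r+1}$.

Choose successively $u_1,\dots,u_t\in\Oo^t$, independent over $\F$, with $m_i=G'(u_i)$ as small as possible. Since $G'(e_i)\le d$, we have $m_1\le\dots\le m_t\le d$. Minkowski's second theorem gives
\begin{equation}\label{mink}
m_1\cdots m_t\ll\det G'=\lambda_1\cdots\lambda_r\,\epsilon^\ell .
\end{equation}
(If $\F=\C$, note that $\sqrt{m_i}$ is at most the $(2i-1)$-th minimum of the underlying real lattice.) The Gram determinant of the $u_i$ for $G'$ is at least $\det G'$. So the Gram matrix of the vectors $u_i/\sqrt{m_i}$ has trace $t$ and determinant $\gg1$. Hence \eqref{reduced} holds with $c_0\gg1$.

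As $H$ has rank at most $r$, there is $u\in U_{r+1}$ with $H(u)=0$ and $G(u)=G'(u)=1$. Proposition \ref{gcd} applies to $u$, and $\alpha\ll1$ by \eqref{reduced}. We obtain
\begin{equation}\label{first}
\hat h(P)\ll\mu d\,\frac{m_1m_t}\epsilon+d .
\end{equation}

Let $W$ be the span of $u_1,\dots,u_{t-1}$. Since $\dim(W\cap U_{j+1})\ge j$, we can choose $G$-orthonormal vectors $z_j\in W\cap U_{j+1}$ for $1\le j\le r-1$. They are also $G'$-orthonormal. By Lemma \ref{triangle}, the hypotheses of Proposition \ref{bogo} hold with
\[
n=t-1,\qquad s=r-1,\qquad\delta_j=4\mu/\lambda_{j+1}.
\]
Together with \eqref{mink}, that proposition gives
\[
m_1^\ell\ll\frac{\lambda_1\cdots\lambda_r\,\epsilon^\ell}{m_t}\cdot\frac{\mu^{r-2}}{\lambda_3\cdots\lambda_r}\le\frac{d^2\mu^{r-2}\epsilon^\ell}{m_t}.
\]
Therefore
\[
\frac{m_1m_t}\epsilon\ll m_t^{1-1/\ell}\big(d^2\mu^{r-2}\big)^{1/\ell}\le d^{1+1/\ell}\mu^{(r-2)/\ell}.
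\]
Substituting in \eqref{first}, we get $\hat h(P)\ll\mu^{(t-2)/\ell}d^{2+1/\ell}$. The last assertion of Theorem \ref{main} follows from this if $r\ge2$, and from part (b) if $r=1$.\qed

\subsection{The proof of Theorem \ref{sym}}
The form $G$ is invariant under the given changes of sign, so it is diagonal. This is the only property that we use. Reorder the coordinates so that $m_1$ is the least of the numbers $m_i=G(e_i)$. Apply Proposition \ref{gcd} with $u_i=e_i$, $\epsilon=m_1$, and any $u$ with $H(u)=0$ and $G(u)=1$. Here $\Sigma=d$, and $\alpha\le N$ by the Cauchy--Schwarz inequality.\qed

\section{The proof of Theorem \ref{abelian}}\label{secab}

We replace the fibre of Section \ref{fibres} by an auxiliary section, and use a zero estimate of the kind that is standard in transcendence theory.

Both assertions are cases of the following situation. We have a map $\phi:X\to A$ with transverse image and a class $\Lb\ge\phi^*\bar L$ on $X$, where $\bar L$ is now the canonically metrised polarisation of $A$. For the second assertion, $\phi$ is the projection to $E^t$ of \S\ref{forms}. Put $d=\deg\mathcal L$, $\eta=\Lb^2$ and $h=h_{\Lb}(P)$. The bound increases with $r$, so we may assume that $\phi(P)$ has rank exactly $r$. We may also assume that $A$ has semistable reduction over $k$.

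A non-zero multiple of $\phi(P)$ lies in an abelian subvariety of dimension $r$. Let $p\in\mathrm{End}(A)\otimes\Q$ be the $L$-orthogonal projector onto it, so that $\bar L=p^*\bar L+(1-p)^*\bar L$. Put $\theta=1/(8g^3d)$, choose $\rho\in\Q$ with $1\le\rho\,\theta^{r/(g-r)}\le10/9$, and set
\[
\bar M=\theta\,p^*\bar L+\rho\,(1-p)^*\bar L .
\]
Then $\bar M\le\rho\bar L$ and $h_{\bar M}(\phi(P))\le\theta h$. For sufficiently divisible $n$ we have $h^0(nM)=n^g\theta^r\rho^{g-r}h^0(L)\ge n^g$.

\subsection{Cauchy estimates}
Fix a basis of the invariant differentials of $A$. If a section $s$ of $nM$ vanishes to order at least $i$ at $x$, its term of order $i$ has coefficients $s_I(x)\in nM|_x$ in this basis, indexed by multi-indices with $|I|=i$. For $i\le n$ we have
\begin{equation}\label{cauchy}
\log\|s_I(x)\|_w\le\log\sup\|s\|_w+ib_w+
\begin{cases}0&w\nmid\infty,\\ n(\log\rho+2g)&w\mid\infty,\end{cases}
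\end{equation}
where the $b_w$ depend only on $(A,L)$ and the basis, and almost all vanish.

Indeed, at a finite place the translate by $x$ of the formal group is an open unit polydisc. By N\'eron's theorem \cite[Chapter 11, Theorem 5.1]{Lang}, $nM$ has a generator of constant norm on it, and we apply Cauchy's inequality. At an infinite place, take coordinates centred at $x$ and orthonormal for the Riemann form of $L$. Then $\|s\|=|\vartheta(z)|e^{-\pi nQ(z)/2}$, with $\vartheta$ entire and $Q(z)\le\rho|z|^2$. We apply Cauchy's inequality on the polydisc of radius $\rho^{-1/2}$. In both cases $b_w$ accounts for the change from the local basis to the fixed one.

Put $b=\max(1,\sum n_wb_w)$ and $R=b+\log\rho+2g\ll_gb+\log d$. For $A=E^g$, take the same differential on each factor. Then $\sum n_wb_w$ is the stable Faltings height of $E$ up to an absolute constant. This is at most $h_W(j)/12+O(1)$, so $b\ll\kappa$.

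\subsection{The auxiliary section}
Let $\mathcal B$ be the set of $s\in H^0(A,nM)$ with $\sup\|s\|_w\le1$ at the finite places and $\sup\|s\|_w\le e^{2Rn}$ at the infinite ones. The arithmetic Hilbert--Samuel formula \cite[Theorem 1.7]{Zhang} and Minkowski's theorem give
\[
\log\#\mathcal B\ge[k:\Q]\,(2R+o(1))\,n^{g+1}\qquad(n\to\infty).
\]
Suppose that two elements of $\mathcal B$ have the same terms of order $<i$ at $0$. By \eqref{cauchy}, each coefficient of order $i$ of their difference lies in a fixed set of at most $\exp([k:\Q](3R+o(1))n)$ elements. There are $(1/g!+o(1))n^g$ coefficients of order $<n$, and $3/g!<2$. So for large $n$ two distinct elements of $\mathcal B$ have the same terms of order $<n$. Their difference $s\neq0$ vanishes to order at least $n$ at $0$, and $\sum n_w\log\sup\|s\|_w\le3Rn$.

\subsection{The zero estimate}
Let $Y_j$ be the sum of $j$ copies of $\phi(X)-\phi(P)$. Then $Y_0=\{0\}$, and $Y_g=A$ by transversality. Let $i_j$ be the minimum of $n$ and the order of $s$ at a general point of $Y_j$. As $i_0=n$ and $i_g=0$, there is $j<g$ with $i_j-i_{j+1}\ge n/g$.

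By Zhang's inequality, the points of $X$ with $h_{\Lb}\le\eta/d+1/\rho$ are Zariski dense. Choose general points $x_1,\dots,x_j$ among them, and put $y=\phi(x_1)+\dots+\phi(x_j)-(j+1)\phi(P)$. Then
\[
h_{\bar M}(y)\le2g^2(\rho\eta/d+1+\theta h).
\]
The section $s$ has generic order $i_{j+1}$ along $\phi(X)+y$, and order at least $i_j$ at $\phi(P)+y$. So for some $I$ with $|I|=i_{j+1}$, the coefficient $s_I$ is a non-zero section of $\phi^*T_y^*(nM)$ vanishing at $P$ to order at least $n/g$. By \eqref{mahler}, \eqref{cauchy} and \eqref{square},
\[
\frac hg\le\Lb\cdot\phi^*T_y^*\bar M+4Rd\le2\rho\eta+4g^2(\rho\eta+d+d\theta h)+4Rd .
\]
Since $4g^2d\theta=1/(2g)$, we obtain $h\le9g^3\rho\eta+8g(g^2+R)d$. This proves the theorem.\qed

\section{The proof of Theorem \ref{optimal}}\label{secopt}

\subsection{The exponents}
Put $\nu=\min(d_0,\mu_0)$ and $\epsilon=(d_0\nu^{r-1})^{-1/(N-r)}$. Set
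\[
\lambda_1=d_0,\qquad\lambda_2=\dots=\lambda_r=\nu,\qquad\lambda_{r+1}=\dots=\lambda_N=\epsilon,
\]
so that $\prod\lambda_i=1$. Identify $\Z^N$ with the ring of integers of a fixed totally real field of degree $N$. Its embeddings give independent real linear forms $f_1,\dots,f_N\in V$. By Dirichlet's unit theorem, multiplication by a suitable unit is a matrix $M\in\mathrm{GL}_N(\Z)$ with $f_i\circ M=\beta_if_i$ and $\beta_i^2\asymp\lambda_i$. Hence there is $c=c(N)>0$ with
\begin{equation}\label{skew}
c^{-1}\sum\lambda_i\bar L_{f_i}\le M^*\Lb\le c\sum\lambda_i\bar L_{f_i}.
\end{equation}

Write $h_i$ for the height attached to $\bar L_{f_i}$. Fix a transverse curve $\Ci_0\subset E^N$. The class $L_{f_1}$ has positive degree on $\Ci_0$. By the quasi-equivalence of heights, $h_1/\hat h$ tends to a positive limit on $\Ci_0$ as $\hat h\to\infty$. The first coordinate of a point of $\Ci_0$ can be prescribed. So there is $P_0\in\Ci_0$ with $h_1(P_0)\asymp\hat h(P_0)\asymp\mu_0/\epsilon$.

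Consider the real matrix $\Pi_0$ of rank $r$ with $f_i\circ\Pi_0=f_i$ for $i\le r$ and $f_i\circ\Pi_0=0$ for $i>r$. Let $\Pi$ be a rational matrix of rank $r$ close to $\Pi_0$. Choose $Q\in E^N$ with $P_0+Q=\Pi P_0$ in $E^N(\overline\Q)\otimes\Q$. Then $P_0+Q$ has rank at most $r$. If $\Pi$ is close enough to $\Pi_0$, we have
\[
h_i(Q)\le1\ \ (i\le r),\qquad h_i(Q)\ll\mu_0/\epsilon\ \ (i>r),\qquad h_1(P_0+Q)\gg\mu_0/\epsilon .
\]

Take $\Ci=M(\Ci_0+Q)$ and $P=M(P_0+Q)$. By \eqref{skew}, $\deg\Ci\ll d_0$ and $\hat h(P)\gg d_0\mu_0/\epsilon$, which is the required lower bound. The classes $\bar A_i=T_Q^*\bar L_{f_i}$ on $\Ci_0$ satisfy $\bar A_i^2=0$, and $\bar A_i\le2\bar L_{f_i}+2h_i(Q)$ by \eqref{square}. Therefore
\[
h(\Ci)\ll\sum_{i<j}\lambda_i\lambda_j\,\bar A_i\cdot\bar A_j\ll\sum_{i<j}\lambda_i\lambda_j\big(1+h_i(Q)+h_j(Q)\big).
\]
The terms with $j\le r$ are $\ll d_0\nu$. Those with $j>r$ are $\ll d_0\epsilon\cdot\mu_0/\epsilon$. Thus $h(\Ci)\ll d_0\mu_0$, which proves (a).

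\subsection{The range of the rank}
Fix a transverse curve $\Ci_0\subset E^t$, and let $P_0\in\Ci_0$ have arbitrarily large height. By Theorem \ref{main}(b), its coordinates are independent over $\Oo$. Put $q=N-t$. Choose $Q\in E^q$ with $\Oo$-independent coordinates, the first $\min(q,t)$ of which are coordinates of $P_0$. Replace $Q$ by a division point of it, so that $\hat h(Q)\le1$.

The curve $\Ci=\Ci_0\times\{Q\}$ is weak-transverse, and $t_\Ci=t$. Its degree is $\deg\Ci_0$ and its height is $h(\Ci_0)+2\hat h(Q)\deg\Ci_0$, so both are bounded. The point $(P_0,Q)$ has rank $\max(q,t)$ and height at least $\hat h(P_0)$. This proves (b).\qed

\begin{thebibliography}{99}

\bibitem{BiMZ} Yu. Bilu, D. Masser and U. Zannier, \emph{An effective ``theorem of Andr\'e'' for CM-points on a plane curve}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013).

\bibitem{BMZ} E. Bombieri, D. Masser and U. Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Int. Math. Res. Not. (1999), no.~20.

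\bibitem{CL} A. Chambert-Loir, \emph{Heights and measures on analytic spaces. A survey of recent results, and some remarks}, arXiv:1001.2517.

\bibitem{CT} A. Chambert-Loir and A. Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem{CVV1} S. Checcoli, F. Veneziano and E. Viada, \emph{On the explicit Torsion Anomalous Conjecture}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem{CVV2} S. Checcoli, F. Veneziano and E. Viada, \emph{The explicit Mordell Conjecture for families of curves}, with an appendix by M. Stoll, Forum Math. Sigma \textbf{7} (2019), e31.

\bibitem{Gal} A. Galateau, \emph{Une minoration du minimum essentiel sur les vari\'et\'es ab\'eliennes}, Comment. Math. Helv. \textbf{85} (2010).

\bibitem{GP} N. Garcia-Fritz and H. Pasten, \emph{Effective Mordell for curves with enough automorphisms}, arXiv:2503.10443.

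\bibitem{Hab} P. Habegger, \emph{Quasi-equivalence of heights and Runge's theorem}, arXiv:1608.04206.

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{LSW} N. Looper, J. Silverman and R. Wilms, \emph{A uniform quantitative Manin--Mumford theorem for curves over function fields}, arXiv:2101.11593.

\bibitem{Mor} A. Moriwaki, \emph{Zariski decompositions on arithmetic surfaces}, Publ. RIMS Kyoto Univ. \textbf{48} (2012), 799--898.

\bibitem{Serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

\bibitem{Sil} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.

\bibitem{VV} F. Veneziano and E. Viada, \emph{Explicit height bounds for $K$-rational points on transverse curves in powers of elliptic curves}, Pacific J. Math. \textbf{315} (2021), 477--503.

\bibitem{V03} E. Viada, \emph{The intersection of a curve with algebraic subgroups in a product of elliptic curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2} (2003).

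\bibitem{V08} E. Viada, \emph{The intersection of a curve with a union of translated codimension-two subgroups in a power of an elliptic curve}, Algebra Number Theory \textbf{2} (2008).

\bibitem{V} E. Viada, \emph{An explicit Manin--Dem'janenko theorem in elliptic curves}, arXiv:1609.04615.

\bibitem{YZ} X. Yuan and S.-W. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. \textbf{367} (2017); arXiv:1304.3538.

\bibitem{Zhang} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995).

\end{thebibliography}

\end{document}
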